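# A short proof of Wiesend's class field theory for arithmetic schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of higher-dimensional global class field theory, in the form due to Wiesend and Kerz–Schmidt, for all regular schemes flat over $\mathbb Z$. The proof uses only classical results, chiefly on number fields and Jacobians of curves. It needs no induction on the dimension, no étale cohomology, no higher-dimensional Chebotarev theorem, and no Katz–Lang finiteness theorem.

## 1. Introduction

An *arithmetic scheme* is a connected, regular, separated scheme that is flat and of finite type over $\mathbb Z$. Let $\mathcal C_X$ be Wiesend's class group of $X$, $\mathcal D_X$ its identity component, and $\rho_X$ the reciprocity map. The definitions are recalled in §2.

**Theorem A** ([KS1, Theorem 8.1]). *Let $X$ be an arithmetic scheme.*

1. *The sequence $0\to\mathcal D_X\to\mathcal C_X\xrightarrow{\rho_X}\pi_1^{ab}(X)\to0$ is exact and induces a topological isomorphism $\mathcal C_X/\mathcal D_X\cong\pi_1^{ab}(X)$.*
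2. *Let $Y\to X$ be a connected finite étale covering with maximal abelian subcovering $Y'\to X$. Then $\rho_X$ induces an isomorphism $\mathcal C_X/N_{Y|X}\mathcal C_Y\cong G(Y'|X)$.*
3. *The norm groups $N_{Y|X}\mathcal C_Y$ are exactly the open subgroups of $\mathcal C_X$, and these have finite index.*

### Previous proofs

Kato and Saito [KaS], following Bloch [Bl], described $\pi_1^{ab}(X)$ using Milnor $K$-theory. Theorem A is due to Wiesend [W1, W2], and Kerz and Schmidt [KS1] gave the first complete proof. See [Sz] for an exposition. The simplest proof I know of is that of Kerz [Ke], which dispenses with covering data.

Both [KS1] and [Ke] rely on every item in the left column below. We use none of them.

| Used in [KS1] and [Ke] | Used here instead |
|---|---|
| Katz–Lang finiteness [KL] | A Jacobian has finitely many $\mathbb F_p$-points |
| Elementary fibrations and induction on $\dim X$ | One curve through two points |
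| Base change in étale cohomology | Multiplication by $m$ on a Jacobian |
| Chebotarev's theorem in all dimensions | Chebotarev's theorem for number fields |
| Bloch's approximation lemma | One Hilbert specialization and the Chinese remainder theorem |
| A local ramification theorem, proved by resolving surfaces [KS2] or by class field theory of local rings [Ke] | Linear algebra in a cotangent space |

### What is new

The theorem is known; the contribution is the proof. It has two main steps.

* A character of $\mathcal C_X$ comes from $\pi_1(X)$ as soon as it vanishes on the $\mathbb F_p$-points in **one** Frobenius class of **one** finite covering (Proposition 3). The character is not assumed to have finite order.
* On a family of curves, the Jacobian supplies such a covering and class explicitly (Proposition 4). One choice serves all $\ell$-primary characters that vanish on a section.

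As a result, a single argument gives the existence theorem, the finite index of open subgroups, and the finiteness statement previously taken from Katz–Lang.

Theorem A is proved in full, with no smoothness or quasi-projectivity hypothesis. The separate results of [KS1] on tame coverings and on varieties over finite fields are not treated.

### Credit for ideas

The plan of trivializing on a covering, descending along inert curves and extending by purity is Wiesend's. Forcing inertness by prescribing Frobenius classes is a standard device, used in [KS1] and [Ke]. Controlling a family by one closed fibre goes back to [Bl] and [KL]. Joining the generic point to a constant point and dividing in a Jacobian is in the spirit of [BS] and [Su]. Drinfeld detects ramification by a tangent direction in [Dr, Lemma 5.1], and our Lemma 2 contains a short variant of that idea.

## 2. Definitions and classical inputs

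We suppress base points, so homomorphisms of fundamental groups and Frobenius elements are defined up to conjugacy.

### The class group

Let $S$ be separated and of finite type over $\mathbb Z$. A *curve on $S$* is a closed integral subscheme $C$ of dimension one. Let $\tilde C$ be its normalization. Let $C_\infty$ be the finite set of places of $k(C)$ that are not points of $\tilde C$, including any archimedean places. Put
$$\mathcal I_S=\bigoplus_{x\text{ closed}}\mathbb Z\ \oplus\ \bigoplus_{C\subset S}\ \bigoplus_{v\in C_\infty}k(C)_v^\times .$$
This countable sum carries the direct sum topology. In particular, a subgroup is open if and only if it meets every summand in an open subgroup.

Each $g\in k(C)^\times$ defines an element of $\mathcal I_S$, consisting of the push-forward of $\operatorname{div}_{\tilde C}(g)$ and the tuple $(g)_{v\in C_\infty}$. The class group $\mathcal C_S$ is the quotient of $\mathcal I_S$ by these relations, with the quotient topology.

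A morphism $f:S\to S'$ induces, functorially, a continuous homomorphism $f_*:\mathcal C_S\to\mathcal C_{S'}$, written $N_{S|S'}$ for a covering. It is defined on summands as follows.

* A closed point $x$ goes to $[k(x):k(f(x))]\,f(x)$.
* If $v\in C_\infty$ has a centre $y$ on $S'$, then $g\in k(C)_v^\times$ goes to $v(g)[k(v):k(y)]\,y$.
* Otherwise $v$ lies over some $v'\in C'_\infty$, where $C'=\overline{f(C)}$, and $f_*$ is the local norm to $k(C')_{v'}^\times$.

The relation of $g$ goes to the relation of its norm. If $f(C)$ is a point, it goes to $0$, because principal divisors have degree zero.

For connected normal $S$, the continuous map $\rho_S:\mathcal C_S\to\pi_1^{ab}(S)$ sends a closed point $x$ to its Frobenius $\mathrm{Fr}_x$, and is given by local reciprocity on $k(C)_v^\times$. It kills the relations by Artin reciprocity for $k(C)$. It commutes with $f_*$ by the norm compatibility of local reciprocity.

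### Characters

A *character* of a topological group is a homomorphism to $\mathbb Q/\mathbb Z$ with open kernel. Write $\mathrm{Ch}(S)$ for the group of characters of $\mathcal C_S$, and $f^*\chi$ or $\chi|_S$ for the pull-back along $f:S\to S'$.

For a point $x:\operatorname{Spec}k\to S$ with $k$ finite, put $\chi(x)=\chi(x_*1)$. Then $(f^*\chi)(x)=\chi(f\circ x)$.

Call $\chi$ *Galois* if $\chi=\psi\circ\rho_S$ for a character $\psi$ of $\pi_1(S)$. Galois characters have finite image, form a subgroup, and are stable under pull-back.

A *prime point* is a point with values in a prime field $\mathbb F_p$, for any $p$. A *number curve* is a nonempty open subscheme of $\operatorname{Spec}\mathcal O_K$, where $K$ is a number field.

### Results quoted

Besides standard commutative algebra, spreading out and weak approximation, we use the following.

**(I1) Class field theory of number fields** [NSW, Ch. VIII]. For a number curve $B$, the map $\rho_B$ induces a topological isomorphism $\mathcal C_B/\mathcal D_B\cong\pi_1^{ab}(B)$. Hence every element of $\mathrm{Ch}(B)$ is Galois.

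**(I2) Chebotarev's theorem for number fields.** For a number curve $B$, the Frobenius elements of prime points are dense in $\pi_1(B)$. (The other primes have density zero.)

**(I3) Hilbert irreducibility** [La, Ch. 9]. Let $V\subset\mathbb A^d_{\mathbb Z}$ be dense open, and let $G$ be a finite quotient of $\pi_1(V)$. There is $a\in\mathbb Z^d=\mathbb A^d(\mathbb Z)$ such that $a^{-1}V\subset\operatorname{Spec}\mathbb Z$ is nonempty and $\pi_1(a^{-1}V)\to G$ is surjective.

**(I4) Purity of the branch locus** [SGA1, X.3.1]. Let $Y$ be the normalization of an arithmetic scheme $X$ in a finite extension of $k(X)$. If $Y\to X$ is unramified at all points of codimension one, it is étale.

**(I5) Curves through two points** [Mu, §6]. On an irreducible variety of positive dimension over an algebraically closed field, any two closed points lie on an irreducible curve.

**(I6) Generalized Jacobians** ([Se, Ch. V]; over a base, [BLR, §§8.1, 9.4]). Let $T$ be an arithmetic scheme. A *pointed family* over $T$ is a scheme $\Gamma=\bar\Gamma\setminus\Delta$ with a section $\sigma:T\to\Gamma$, where $\bar\Gamma\to T$ is a smooth projective curve with geometrically connected fibres and $\Delta$ is a nonempty finite disjoint union of sections.

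Line bundles of degree zero on $\bar\Gamma$, with a trivialization along $\Delta$, are classified by a commutative group scheme $J\to T$. It is an extension of an abelian scheme by a torus. Hence $[m]:J\to J$ is finite étale over $T[1/m]$.

The map $x\mapsto\mathcal O(x-\sigma)$ is a $T$-morphism $\alpha:\Gamma\to J$ with $\alpha\circ\sigma=0$. Let $x$ be a field-valued point of $\Gamma$ over the point $t$ of $T$. Then $n\alpha(x)=0$ if and only if $n(x-\sigma(t))$ is the divisor of a rational function on $\bar\Gamma_t$ that equals $1$ on $\Delta_t$.

## 3. A criterion for a character to be Galois

In this section $X$ is an arithmetic scheme and $U\subset X$ is a dense open subscheme. Since $X$ is normal, $\pi_1(U)\to\pi_1(X)$ is surjective.

**Lemma 1.** *Let $x\in X$ be a closed point and $u\in\mathfrak m_x\setminus\mathfrak m_x^2$. There is a curve $C$ on $X$ through $x$, flat over $\mathbb Z$ and meeting $U$, such that $\mathcal O_{C,x}$ is a discrete valuation ring with uniformizer $u$.*

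*Proof.* Choose a nonzero $g\in A=\mathcal O_{X,x}$ that vanishes on $X\setminus U$ and is divisible by the residue characteristic. Extend $u$ to a regular system of parameters $u,u_2,\dots,u_n$.

If $n>1$, the elements $u_n-u^j$ with $j\ge2$ generate distinct primes of height one, so one of them does not divide $g$. The quotient by that element is regular with parameters $u,u_2,\dots,u_{n-1}$, and $g$ is nonzero in it. Repeating this, we reach a discrete valuation ring $A/\mathfrak p$ with uniformizer $u$ and $g\notin\mathfrak p$. Take for $C$ the closure of $\mathfrak p$ in $X$. ∎

**Lemma 2.** *Let $\chi\in\mathrm{Ch}(X)$, and let $\psi$ be a character of $\pi_1(U)$ with $\chi(x)=\psi(\mathrm{Fr}_x)$ for all prime points $x$ of $U$. Then $\psi$ factors through $\pi_1(X)$, and $\chi=\psi\circ\rho_X$.*

*Proof.* Let $C$ be a curve on $X$ that is flat over $\mathbb Z$ and meets $U$. Then $\tilde C$ is a number curve, so by (I1) $\chi|_{\tilde C}$ comes from a character of $\pi_1(\tilde C)$. By (I2), this character agrees with $\psi$ on $\pi_1(\tilde C\times_XU)$. Thus:

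$(*)$ The restriction of $\psi$ to $k(C)$ is unramified at every point of $\tilde C$, and it induces $\chi|_{\tilde C}$.

*The character $\psi$ is unramified on $X$.* Let $Y$ be the normalization of $X$ in the cyclic extension cut out by $\psi$, and suppose that $Y\to X$ is not étale. By (I4) it is ramified along a prime divisor of $Y$. The regular locus of $Y$ is open and contains the generic point of that divisor. So $Y\to X$ is ramified at some closed point $y$ where $Y$ is regular. Let $x$ be the image of $y$.

Since $k(y)/k(x)$ is separable, ramification means that $\mathfrak m_x$ does not generate $\mathfrak m_y$. By Nakayama's lemma, the map
$$(\mathfrak m_x/\mathfrak m_x^2)\otimes_{k(x)}k(y)\longrightarrow\mathfrak m_y/\mathfrak m_y^2$$
is not surjective. Both local rings are regular of the same dimension, so the map has a nonzero kernel. This kernel is stable under the decomposition group of $y$, which surjects onto $\mathrm{Gal}(k(y)/k(x))$. By Galois descent for subspaces, the kernel contains a nonzero element of $\mathfrak m_x/\mathfrak m_x^2$. So there is
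$$u\in\mathfrak m_x\setminus\mathfrak m_x^2\quad\text{with}\quad u\in\mathfrak m_y^2 .$$

Take the curve $C$ given by Lemma 1 for this $u$. By going-down there is a curve $C'$ on $Y$ through $y$ lying over $C$. The extension $k(C')/k(C)$ is the one cut out by $\psi$. A normalized valuation $w$ of $k(C')$ centred at $y$ satisfies $w(u)\ge2$, while $u$ is a uniformizer of $\mathcal O_{C,x}$. So this extension is ramified at $x$, contradicting $(*)$.

*The character $\delta=\chi-\psi\circ\rho_X$ is zero.* By $(*)$ and Lemma 1, $\delta$ vanishes at every closed point of $X$. Let $C$ be any curve on $X$. The relations in $\mathcal C_X$ now show that $\delta$ vanishes on the image of $k(C)^\times$ in $\bigoplus_{v\in C_\infty}k(C)_v^\times$. That image is dense by weak approximation. Hence $\delta$ vanishes on every summand of $\mathcal I_X$. ∎

**Proposition 3.** *Let $H$ be a finite quotient of $\pi_1(U)$, and let $h\in H$. Let $P_h$ be the set of prime points of $U$ whose Frobenius in $H$ is conjugate to $h$.*

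*(a) The set $P_h$ is nonempty.*

*(b) Suppose $\chi\in\mathrm{Ch}(X)$ vanishes on $P_h$. Then $\chi=\psi\circ\rho_X$ for a character $\psi$ of $\pi_1(X)$ whose pull-back to $\pi_1(U)$ factors through $H$. In particular, there are only finitely many such $\chi$, and they are all Galois.*

*Proof.* By Lemma 2 we are free to shrink $U$. Choose a transcendence basis of $k(X)/\mathbb Q$. After shrinking, it makes $U$ finite étale over a dense open $V\subset\mathbb A^d_{\mathbb Z}$. Choose a connected Galois covering $Z\to V$, with group $G$, that dominates the $H$-covering of $U$.

Call $a\in\mathbb Z^d$ *good* if $a^{-1}V\neq\emptyset$ and $\pi_1(a^{-1}V)\to G$ is surjective. For good $a$, the pull-back of $Z$ along $a$ is connected. Hence
$$B_a=U\times_{\mathbb A^d,\,a}\operatorname{Spec}\mathbb Z$$
is a number curve, and $\pi_1(B_a)\to H$ is surjective. By (I3) there is a good $a_0$. Applying (I2) to $B_{a_0}$ proves (a).

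Now let $\chi$ be as in (b), and let $a$ be good. By (I1), $\chi|_{B_a}$ comes from a character $\psi_a$ of $\pi_1(B_a)$. The preimage of $h$ in $\pi_1(B_a)$ is an open coset of $\ker(\pi_1(B_a)\to H)$. The character $\psi_a$ vanishes on all Frobenius elements of prime points that lie in this coset. By (I2) it vanishes on the whole coset, and therefore on the kernel. So **$\psi_a$ is a character of $H$.**

Using (I2), choose:

* finitely many primes in $a_0^{-1}V$ whose Frobenius elements represent all conjugacy classes of $G$;
* finitely many prime points $x_i$ of $B_{a_0}$ whose Frobenius elements represent all conjugacy classes of $H$.

Let $M\ge1$ be the product of all the residue characteristics involved, and let $a\equiv a_0\pmod M$. Then $a$ and $a_0$ give the same point of $\mathbb A^d(\mathbb F_p)$ for every $p\mid M$. So $a^{-1}V$ is nonempty, and the image of its fundamental group meets every conjugacy class of $G$. A finite group is not the union of the conjugates of a proper subgroup, so $a$ is good.

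The $x_i$, viewed as points of $U$, also lie on $B_a$. Hence
$$\psi_a(\mathrm{Fr}_{x_i})=\chi(x_i)=\psi_{a_0}(\mathrm{Fr}_{x_i})$$
for all $i$, and so $\psi_a=\psi_{a_0}$.

Finally, let $x\in U(\mathbb F_p)$ with $p\nmid M$. By the Chinese remainder theorem, there is $a\equiv a_0\pmod M$ whose reduction modulo $p$ is the image of $x$ in $\mathbb A^d(\mathbb F_p)$. Then $x$ lies on $B_a$, so $\chi(x)=\psi_{a_0}(\mathrm{Fr}_x)$. Lemma 2, applied to $U[1/M]$, gives (b). ∎

## 4. Every character is Galois

**Proposition 4.** *Let $(\Gamma,\sigma)$ be a pointed family over an arithmetic scheme $T$. Then the group $\Xi=\{\chi\in\mathrm{Ch}(\Gamma):\sigma^*\chi=0\}$ is finite and consists of Galois characters.*

*Proof.* The scheme $\Gamma$ is arithmetic. For a prime $\ell$, let $\Xi_\ell\subset\Xi$ consist of the characters with values in $\mathbb Q_\ell/\mathbb Z_\ell$. The $\ell$-primary component of any $\chi\in\Xi$ lies in $\Xi_\ell$. So it suffices to show that each $\Xi_\ell$ is finite and consists of Galois characters, and that $\Xi_\ell=0$ for almost all $\ell$.

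*Step 1. Let $x\in\Gamma(\mathbb F_p)$ with $p\ne\ell$. If $\alpha(x)$ has order prime to $\ell$, then $\chi(x)=0$ for all $\chi\in\Xi_\ell$.*

Let $t\in T(\mathbb F_p)$ be the image of $x$, and let $n$ be the order of $\alpha(x)$. By (I6), $n(x-\sigma(t))=\operatorname{div}g$, where $g$ is a principal unit at each place in $(\Gamma_t)_\infty=\Delta_t$. The groups of principal units are pro-$p$ groups, so the $\ell$-primary character $\chi|_{\Gamma_t}$ kills them. The relation defined by $g$ in $\mathcal C_{\Gamma_t}$ therefore gives
$$n\chi(x)=n\chi(\sigma(t))=0 .$$
Since $\ell\nmid n$, we get $\chi(x)=0$.

*Step 2. The hypothesis of Step 1 holds on a whole Frobenius class.*

By Proposition 3(a) there is a point $t_0\in T(\mathbb F_{p_0})$ with $p_0\ne\ell$. Let $m$ be the largest power of $\ell$ dividing the order of the finite group $J_{t_0}(\mathbb F_{p_0})$. Consider the following two finite étale schemes over $U=\Gamma[1/\ell]$:
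$$E_1=\{(x,j)\in U\times_TJ:\ mj=\alpha(x)\},\qquad E_2=U\times_T\bigl(J[\ell m]\setminus J[m]\bigr).$$
Let $H$ be the image of $\pi_1(U)$ in the permutation group of a geometric fibre of $E_1\sqcup E_2$. Let $h\in H$ be a Frobenius of $\sigma(t_0)$.

Over $\sigma(t_0)$, the scheme $E_1$ has the rational point $j=0$. The scheme $E_2$ has no rational point there, by the choice of $m$. Rational points of a fibre are the fixed points of Frobenius, so both properties hold over every $x\in P_h$.

For such an $x$, lying over $t\in T(\mathbb F_p)$, the two properties say:

* $\alpha(x)\in mJ_t(\mathbb F_p)$;
* $J_t(\mathbb F_p)$ has no element of order $\ell m$, so $m$ kills its $\ell$-primary part.

Hence $\alpha(x)$ has order prime to $\ell$. By Step 1, every $\chi\in\Xi_\ell$ vanishes on $P_h$. By Proposition 3(b), $\Xi_\ell$ is finite, and each $\chi\in\Xi_\ell$ is Galois and comes from a character $\psi$ of $H$.

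*Step 3. $\Xi_\ell=0$ for almost all $\ell$.*

Fix one point $t_0\in T(\mathbb F_{p_0})$, and use it for every $\ell$ not dividing $p_0\cdot\#J_{t_0}(\mathbb F_{p_0})$. Then $m=1$, so $E_1=U$, and $E_1\sqcup E_2$ is pulled back from $T[1/\ell]$. Since $\sigma$ is a section, it follows that $\sigma_*:\pi_1(T[1/\ell])\to H$ is surjective.

By Proposition 3(a), applied to $T[1/\ell]$, every element of $H$ is a Frobenius of some prime point $\sigma(t)$. But $\psi(\mathrm{Fr}_{\sigma(t)})=\chi(\sigma(t))=0$. So $\psi=0$, and hence $\chi=0$. ∎

**Theorem B.** *Let $X$ be an arithmetic scheme. Every character of $\mathcal C_X$ is Galois. If $s:B\to X$ is any morphism from a number curve, then only finitely many $\chi\in\mathrm{Ch}(X)$ satisfy $s^*\chi=0$.*

*Proof.* Such a morphism $s$ exists by Lemma 1. Put $\Xi=\ker s^*$. We first show that $\Xi$ is finite and consists of Galois characters.

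Embed $k(B)$ in $\bar{\mathbb Q}$, so that $s$ gives a point of $X\otimes\bar{\mathbb Q}$. Let $W$ be an irreducible component containing this point, and let $\Omega$ be an algebraic closure of the function field of $W$. Then $\Omega$ is algebraic over $k(X)$. The irreducible variety $W\otimes_{\bar{\mathbb Q}}\Omega$ has two distinguished $\Omega$-points: the constant point $s$, and the point $\eta$ given by the generic point of $W$.

Join them by a curve using (I5), normalize it, and remove a point lying over neither of them. This gives a smooth connected affine curve over $\Omega$, with a morphism to $X$ and two points $\sigma,\xi$ mapping to $s,\eta$. If $\dim W=0$, use a constant map from $\mathbb A^1_\Omega$ instead.

Spread out these data, together with the smooth compactification of the curve, over a finitely generated subring $R\subset\Omega$ containing $\mathcal O(B)$. After inverting an element of $R$, the scheme $T=\operatorname{Spec}R$ is arithmetic. We obtain a pointed family $(\Gamma,\sigma)$ over $T$, a second section $\xi$, and a morphism $\varphi:\Gamma\to X$ such that:

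* $\varphi\sigma$ is the composite $T\to B\xrightarrow{s}X$;
* $\varphi\xi:T\to X$ is dominant, and the induced extension $k(T)/k(X)$ is finite.

By the first property and Proposition 4, $\varphi^*\Xi$ is a finite group of Galois characters. The same is then true of $(\varphi\xi)^*\Xi$. So there is a single connected finite étale covering $T'\to T$ on which all of $(\varphi\xi)^*\Xi$ vanishes.

Let $L$ be a Galois closure of $k(T')/k(X)$. For a small enough dense open $U\subset X$, the normalization $U'$ of $U$ in $L$ is étale over $U$, and $U'\to X$ factors through $T'$. A prime point of $U$ with trivial Frobenius in $\mathrm{Gal}(L/k(X))$ lifts to a prime point of $U'$. Hence every $\chi\in\Xi$ vanishes at it. Proposition 3(b), with $h=1$, shows that $\Xi$ is finite and consists of Galois characters.

Now let $\chi\in\mathrm{Ch}(X)$ be arbitrary. By (I1), $s^*\chi$ vanishes on some connected finite étale covering $B'\to B$. Applying what we have just proved to $B'\to X$ shows that $\chi$ is Galois. ∎

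## 5. Proof of Theorem A

Put $Q=\mathcal C_X/\mathcal D_X$. This group is Hausdorff, because $\mathcal D_X$ is closed. Since $\pi_1^{ab}(X)$ is totally disconnected, $\rho_X$ induces a continuous map $\rho:Q\to\pi_1^{ab}(X)$.

**Every open neighbourhood $O$ of $0$ in $Q$ contains an open subgroup.** This elementary step follows [KS1] and [Ke]. Enumerate the summands $A_1,A_2,\dots$ of $\mathcal I_X$. Each $A_i$ has open subgroups whose images in $Q$ are compact and arbitrarily small. Indeed, take $0$ in $\mathbb Z$, the higher unit groups in a nonarchimedean summand, and the identity component in an archimedean summand.

If a compact set $P$ lies in $O$, then $P+O'\subset O$ for some neighbourhood $O'$ of $0$. So we can choose open subgroups $N_i\subset A_i$ inductively, such that each $N_1\oplus\dots\oplus N_n$ has compact image contained in $O$. The subgroup $\bigoplus_iN_i$ is open in $\mathcal I_X$. Its image is an open subgroup of $Q$ contained in $O$.

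Now let $P\subset Q$ be a closed subgroup and $q\notin P$. Then $q\notin P+N$ for some open subgroup $N$. Homomorphisms to $\mathbb Q/\mathbb Z$ separate the points of the discrete group $Q/(P+N)$. Therefore:

$(**)$ The characters of $Q$ that vanish on a closed subgroup $P$ separate the points of $Q/P$.

**Proof of (1).** By Theorem B, every character of $Q$ factors through $\rho$. So $(**)$ with $P=0$ shows that $\rho$ is injective.

Choose a morphism $s:B\to X$ from a number curve, and let $P$ be the image of $\mathcal C_B/\mathcal D_B$ in $Q$. It is compact by (I1), hence closed. By Theorem B, only finitely many characters vanish on $P$, and each has finite image. By $(**)$, $Q/P$ is finite. Hence $Q$ is compact.

The image of $\rho$ is dense by Proposition 3(a). A continuous injection with dense image between compact Hausdorff groups is a topological isomorphism. This proves (1).

**Proof of (2).** Let $f:Y\to X$ be a connected finite étale covering. Then $Y$ is again an arithmetic scheme. Given a curve $C$ on $X$ and $v\in C_\infty$, choose a curve $C'$ on $Y$ over $C$ and a place $w\in C'_\infty$ over $v$. The group $f_*\mathcal C_Y$ contains the image of the norm group of $k(C')_w/k(C)_v$, and that norm group is open in $k(C)_v^\times$. Hence $f_*\mathcal C_Y$ is open in $\mathcal C_X$, and so it contains $\mathcal D_X=\ker\rho_X$.

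Since $\rho_Y$ is surjective by (1), we obtain
$$N_{Y|X}\mathcal C_Y=\rho_X^{-1}\bigl(f_*\pi_1^{ab}(Y)\bigr).$$
Since $\rho_X$ is surjective, it follows that
$$\mathcal C_X/N_{Y|X}\mathcal C_Y\ \cong\ \pi_1^{ab}(X)/f_*\pi_1^{ab}(Y)\ =\ G(Y'|X).$$

**Proof of (3).** We have just seen that norm groups are open and of finite index. Conversely, an open subgroup of $\mathcal C_X$ contains $\mathcal D_X$. By (1), it is the preimage of an open subgroup of $\pi_1^{ab}(X)$. The latter equals $f_*\pi_1^{ab}(Y)$ for the corresponding abelian covering $f:Y\to X$. So the given subgroup is $N_{Y|X}\mathcal C_Y$. ∎

**Remark.** The proof of (1) shows that $\pi_1^{ab}(B)\to\pi_1^{ab}(X)$ has finite cokernel for every morphism from a number curve $B$. In [KS1], the existence of a curve with this property is deduced from the Katz–Lang theorem and used as an input.
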